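# Volume-preserving homeomorphisms with small twist, and the Steprāns–Watson conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunen proved from PFA that any two $\aleph_1$-dense subsets of $\mathbb R^n$ are matched by a bi-absolutely continuous homeomorphism of twist at most $\pi/2+\varepsilon$. For $n\ge2$ we make the homeomorphism volume-preserving and, together with its inverse, of class $W^{1,p}_{\rm loc}$ for all $p<n$. This range is sharp. We also weaken PFA to Baumgartner's axiom BA plus the Abraham–Rubin–Shelah open coloring axiom, and to BA alone when $n=1$. The same method proves the conjecture of Steprāns and Watson that BA implies its analogue for $\mathbb R^n$.

## 1. Introduction

A subset of $\mathbb R^n$ is *$\aleph_1$-dense* if it meets every nonempty open set in exactly $\aleph_1$ points. The *twist* of a homeomorphism $f$ of $\mathbb R^n$ is
$$\operatorname{tw}f=\sup_{x\ne y}\angle\big(x-y,\ f(x)-f(y)\big).$$
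Following Kunen, $f$ is *bi-absolutely continuous* (BAC) if for every $\varepsilon>0$ there is $\delta>0$ such that $f$ and $f^{-1}$ send open sets of measure $<\delta$ to sets of measure $<\varepsilon$.

We use the following axioms, all of which follow from PFA.

* $\mathrm{BA}(\mathbb R^m)$: for all $\aleph_1$-dense $D,E\subset\mathbb R^m$, some homeomorphism of $\mathbb R^m$ maps $D$ onto $E$. For $m=1$ this is Baumgartner's axiom BA [Ba], and the homeomorphism can then be taken increasing [SW].
* OCA, in the sense of [ARS]: if $X$ is a separable metric space of size $\aleph_1$ and $[X]^2$ is covered by finitely many open sets, then $X$ is a countable union of sets $Y$ such that $[Y]^2$ lies in one of these open sets.

### Previous results

**Theorem (Kunen [Ku1, Theorem 1.9]).** *Assume PFA. If $\theta>\pi/2$ and $D,E\subset\mathbb R^n$ are $\aleph_1$-dense, there is a BAC homeomorphism $f$ with $f(D)=E$ and $\operatorname{tw}f\le\theta$.*

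I know of no later improvement of this theorem. Without conditions on twist or measure, Steprāns and Watson [SW] derived $\mathrm{BA}(\mathbb R^n)$ for $n\geq2$ from $\mathfrak p>\aleph_1$. They conjectured that it also follows from BA. Switzer lists this conjecture as open in [Sw1], and reports in [Sw2] that no nontrivial implication between such axioms for different spaces is known.

### New results

Throughout, $D,E\subset\mathbb R^n$ are $\aleph_1$-dense.

**Theorem A.** *Assume BA and OCA. Let $n\ge2$ and $\theta>\pi/2$. There is a homeomorphism $f$ of $\mathbb R^n$ such that*

1. *$f(D)=E$ and $\operatorname{tw}f\le\theta$;*
2. *$f$ preserves Lebesgue measure;*
3. *$f,f^{-1}\in W^{1,p}_{\rm loc}$ for every $1\le p<n$.*

**Theorem B.** *Assume BA and let $n=1$. There is an increasing BAC homeomorphism $f$ with $f(D)=E$. Thus Kunen's conclusion for $n=1$ is equivalent to BA.*

**Theorem C.** *Assume $\mathrm{BA}(\mathbb R^m)$ for some $m\ge1$, and let $n\ge2$. There is a volume-preserving homeomorphism $f$ of $\mathbb R^n$ with $f(D)=E$. In particular, the Steprāns–Watson conjecture holds, and the axioms $\mathrm{BA}(\mathbb R^n)$ for $n\ge2$ are all equivalent.*

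Theorems A and B contain Kunen's theorem. Both ranges in Theorem A are optimal: there are ZFC counterexamples for $\theta=\pi/2$ [Ku1, Example 6.1] and for $p=n$ (Section 7). I do not know whether OCA can be dropped from Theorem A.

The proofs use no forcing. We cover $D$ and $E$ by countably many small compact sets and run a back-and-forth construction that treats a whole compact set at each step. The main geometric ingredient is Lemma 6, which uses the wave equation to extend an increasing map to a volume-preserving map of small twist.

**Notation.** $B(x,r)$ is a closed ball, $B_r=B(0,r)$, and $|X|$ is the Lebesgue measure of a set $X$. A *$C^1$ arc* is the image of a compact interval under an injective $C^1$ map with nonvanishing derivative. Constants in $O(\cdot)$ depend only on $n$.

## 2. Compact pieces and the back-and-forth construction

**Lemma 1.** *Assume $\mathrm{BA}(\mathbb R^m)$ for some $m$, and let $X\subset\mathbb R^n$ have size at most $\aleph_1$. Then $X$ is null, and the following hold.*

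(a) *If $X\subset\bigcup_iF_{j,i}$ for each $j\in\omega$, with all $F_{j,i}$ compact, then $X$ is covered by countably many compact sets, each of which is contained, for every $j$, in a finite union of the $F_{j,i}$.*

(b) *If $X$ is contained in a $G_\delta$ set $G$, then $X$ is covered by countably many compact subsets of $G$.*

*Proof.* In ZFC there is a set of reals of size $\aleph_1$ that is universally null, that is, null for every nonatomic finite Borel measure (see [Mi]). Its rational translates form an $\aleph_1$-dense universally null subset of $\mathbb R^m$. By $\mathrm{BA}(\mathbb R^m)$, every subset of $\mathbb R^m$ of size $\aleph_1$ is universally null. This includes subsets of a line. So a coordinate projection of $X$ is null, and hence so is $X$.

The hypothesis also implies $\mathfrak b>\aleph_1$. This is due to Todorčević [To] for $m=1$ and to Medini in general [Sw1, Theorem 1.1]. For (a), choose $u_x\in\omega^\omega$ with $x\in F_{j,u_x(j)}$ for all $j$. There are countably many $u\in\omega^\omega$ such that each $u_x$ is everywhere dominated by one of them. Use the sets $\bigcap_j\bigcup_{i\le u(j)}F_{j,i}$. Part (b) follows because open sets are $\sigma$-compact. ∎

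Call a partial map $g$ of $\mathbb R^n$ *exact* if $x\in D\iff g(x)\in E$ for all $x$ in its domain. An *embedding* of a compact set is a continuous injection.

**Lemma 2.** *Assume $\mathrm{BA}(\mathbb R^m)$ for some $m$. Let $K,L\subset\mathbb R^n$ be compact and totally disconnected, with $L\cap E$ uncountable. Then $K\cap D$ is covered by an increasing sequence of compact subsets of $K$, each having an exact embedding into $L$. If BA holds and $K,L$ lie on oriented arcs, the embeddings can be taken order-preserving.*

*Proof.* Choose disjoint clopen sets $L_j\subset L$ ($j\in\omega$), each meeting $E$ in an uncountable set. Choose embeddings $\iota_j:L_j\to\mathbb R^m$ with disjoint nowhere dense images, the $j$-th lying in the $j$-th rational ball. Then $E^*=\bigcup_j\iota_j(L_j\cap E)$ is $\aleph_1$-dense.

Take an embedding $\iota:K\to\mathbb R^m$ and an $\aleph_1$-dense set $D^*$ with $D^*\cap\iota(K)=\iota(K\cap D)$. Let $h$ be a homeomorphism with $h(D^*)=E^*$. The sets $(h\iota)^{-1}(\iota_jL_j)$ are compact, are pairwise disjoint, and cover $K\cap D$. The map $\iota_j^{-1}h\iota$ embeds the $j$-th set exactly into $L_j$. Finite unions of these sets and maps prove the first assertion.

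For the second, parametrize the arcs and regard $K,L$ as nowhere dense subsets of $\mathbb R$. Let $X\subset K$ and $Y\subset L$ correspond to $K\cap D$ and $L\cap E$. The condensation points of $Y$ form a Cantor set $L'\subset L$.

Let $\pi:L'\to[0,1]$ be a nondecreasing continuous surjection that identifies precisely the two endpoints of each gap. Let $Q$ consist of $0$, $1$ and the countably many values taken twice. Then $\pi^{-1}$ is continuous and increasing on $[0,1]\setminus Q$, and $Y^*=\pi(Y\cap L')\setminus Q$ is $\aleph_1$-dense in $(0,1)$.

Choose an $\aleph_1$-dense $X^*\subset\mathbb R$ with $X^*\cap K=X$. By BA there is an increasing homeomorphism $h:\mathbb R\to(0,1)$ with $h(X^*)=Y^*$. The map $\pi^{-1}h$ is continuous, increasing and exact on the $G_\delta$ set $K\setminus h^{-1}(Q)$, which contains $X$. Apply Lemma 1(b). ∎

Let $\mathcal K$ be a class of totally disconnected compact subsets of $\mathbb R^n$, closed under taking compact subsets.

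* $K\in\mathcal K$ is *movable* if, for every nonempty open $U$, it has an exact embedding onto a member of $\mathcal K$ contained in $U$.
* $K\in\mathcal K$ is *monotonically movable* if it lies on an oriented $C^1$ arc and the following holds. For every nonempty open $U$ and $\delta>0$, there is a $C^1$ arc $\Gamma\subset U$, with unit tangent varying by less than $\delta$, such that for each orientation of $\Gamma$ the set $K$ has an exact order-preserving embedding onto a member of $\mathcal K$ contained in $\Gamma$.

Both properties pass to compact subsets.

**Corollary 3.** *Suppose $D$ and $E$ are each covered by countably many members of $\mathcal K$. If some $\mathrm{BA}(\mathbb R^m)$ holds, then $D$ is covered by countably many movable sets. If BA holds and each member of $\mathcal K$ lies on a $C^1$ arc, then $D$ is covered by countably many monotonically movable sets. The same holds with $D$ and $E$ interchanged.*

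*Proof.* For each rational ball $U$ choose $L\in\mathcal K$ inside $U$ with $L\cap E$ uncountable. In the ordered case do this for each rational $\delta>0$, with $L$ on an arc in $U$ so short that its tangent varies by less than $\delta$, and consider both orientations. For each $K$ in the cover of $D$, apply Lemma 2 to these countably many targets. Then apply Lemma 1(a). ∎

A *state* is a pair $(f,Z)$, where $f$ is a homeomorphism of $\mathbb R^n$, $Z$ is compact, and $f|Z$ is exact. Fix covers $D\subset\bigcup_iK_i$ and $E\subset\bigcup_iL_i$ by totally disconnected compact sets. Consider the following property of a class $\mathcal S$ of states.

> **Forth.** Given $(f,Z)\in\mathcal S$, a compact $K\subset K_i\setminus Z$, a compact nowhere dense $T$, and $\eta>0$, there is $(\tilde f,Z\cup K)\in\mathcal S$ such that $\tilde f=f$ on $Z$, $\tilde f(K)\cap T=\emptyset$, and $\sup|\tilde f-f|+\sup|\tilde f^{-1}-f^{-1}|<\eta$.

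**Back** is the same property for the pairs $(f^{-1},f(Z))$, with $D,K_i$ and $E,L_i$ interchanged.

**Lemma 4.** *Suppose $\mathcal S$ contains $(\mathrm{id},\emptyset)$ and satisfies Forth and Back. Then some sequence of these steps produces maps $f_m$ converging uniformly, together with their inverses, to a homeomorphism $f$ with $f(D)=E$. Any admissible $\tilde f$ may be used at each step.*

*Proof.* Work in rounds. At the start of round $k$, with current state $(f,Z)$, write
$$K_k\setminus\Big(Z\cup\bigcup_{i<k}K_i\Big)=\bigsqcup_{j\in\omega}K_{k,j},\qquad L_k\setminus\Big(f(Z)\cup\bigcup_{i<k}L_i\Big)=\bigsqcup_{j\in\omega}L_{k,j},$$
with compact, possibly empty, pieces. This is possible because the left sides are open subsets of zero-dimensional compact spaces.

Then, for each $(i,j)$ with $i+j=k$, apply Forth to $K_{i,j}$ with $T=L_0\cup\dots\cup L_k$, and Back to $L_{i,j}$ with $T=K_0\cup\dots\cup K_k$. The pieces on each side are pairwise disjoint. By the choice of $T$, each piece therefore still misses the current $Z$, respectively $f(Z)$, when its turn comes.

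Use $\eta=2^{-m}$ at the $m$-th step. The limits of $f_m$ and $f_m^{-1}$ are continuous and mutually inverse. Every point of $D$ eventually enters $Z$, and every point of $E$ eventually enters the image of $Z$. Exactness gives $f(D)=E$. ∎

Our classes $\mathcal S$ will be symmetric under inversion, so we only need to verify Forth, for nonempty $K$.

## 3. Proofs of Theorems B and C

**Proof of Theorem B.** Let $\mathcal K$ be the class of compact null subsets of $\mathbb R$. By Lemma 1 and Corollary 3, we may use monotonically movable covers. Let $\mathcal S$ consist of the states in which $f$ is increasing, $f$ is the identity outside a bounded set, and $f,f^{-1}$ are absolutely continuous.

For Forth, cover $K$ by the interiors of finitely many disjoint compact intervals $I_j$ missing $Z$. Writing $W=\bigcup I_j$, we can make $|W|$ and $|f(W)|$ as small as we like.

Put $\tilde f=f$ outside the interior of $W$. On $K\cap I_j$, let $\tilde f$ be an exact increasing embedding onto a null subset of $\operatorname{int}f(I_j)\setminus T$. Interpolate affinely on the remaining intervals. Both $\tilde f$ and its inverse are continuous and monotone and send null sets to null sets, so they are absolutely continuous. Moreover,
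$$\|\tilde f'-f'\|_1\le2|f(W)|,\qquad \|(\tilde f^{-1})'-(f^{-1})'\|_1\le2|W|.$$

Apply Lemma 4, making these errors summable. The limit $f$ and its inverse are indefinite integrals of functions in $1+L^1(\mathbb R)$. Hence $f$ is BAC. ∎

From now until Section 7, $n\ge2$.

A *cell* is the image of a closed box under a homeomorphism of $\mathbb R^n$. A compact set is *tame* if it can be covered by the interiors of finitely many disjoint cells of arbitrarily small diameter. Tameness passes to compact subsets and is invariant under homeomorphisms of $\mathbb R^n$. A compact set whose coordinate projections are nowhere dense is tame, with boxes as cells.

We need the Oxtoby–Ulam theorem [OU]. Suppose two finite Borel measures on a box are nonatomic, positive on nonempty open sets, zero on the boundary, and of equal mass. Then a homeomorphism fixing the boundary pointwise carries one to the other.

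**Lemma 5.** *Let $K,L$ be tame null sets in the interior of a box $Q$. Every homeomorphism $g:K\to L$ extends to a volume-preserving homeomorphism of $\mathbb R^n$ that is the identity outside $Q$.*

*Proof.* We first ignore volume. This part is classical.

Suppose a tame set in a connected open set $V$ is split into finitely many clopen pieces. Then a homeomorphism compactly supported in $V$ can move the pieces into any prescribed nonempty open subsets of $V$. To see this, cover the set by small disjoint cells in $V$, each meeting one piece. Since $n\ge2$, a homeomorphism compactly supported in $V$ takes the centers of the cells to distinct points of the required open sets. Precompose it with one that shrinks each cell close to its center.

Now construct homeomorphisms $h_k$ and finite families $\mathcal V_k$ of disjoint connected open sets covering $K$, such that
$$g(K\cap V)=L\cap h_k(V)\qquad(V\in\mathcal V_k).$$
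Start with $h_0=\mathrm{id}$ and $\mathcal V_0=\{\operatorname{int}Q\}$. For even $k$, cover each $K\cap V$ by the interiors $V_j$ of disjoint cells in $V$ of diameter $<2^{-k}$. These interiors form $\mathcal V_{k+1}$. Choose $\beta$, compactly supported in $h_k(V)$, moving each $g(K\cap V_j)$ into $h_k(V_j)$. Put $h_{k+1}=\beta^{-1}h_k$ on $V$, and $h_{k+1}=h_k$ outside $\bigcup\mathcal V_k$. For odd $k$, do the same with $g^{-1}$, $h_k^{-1}$ and $h_k(\mathcal V_k)$.

For $l\ge k$, the map $h_l$ agrees with $h_k$ outside $\bigcup\mathcal V_k$, and $h_l(V)=h_k(V)$ for $V\in\mathcal V_k$. The meshes of $\mathcal V_k$ and $h_k(\mathcal V_k)$ tend to $0$. So $h_k$ and $h_k^{-1}$ converge uniformly, and the limit is a homeomorphism extending $g$.

To correct the volume, assume $Q=[-1,1]^n$ and put $\Pi=\{x\in Q:x_2=0,\ x_1\ge0\}$. Let $K'$ be a copy of $K$ on a segment in $\Pi\cap\operatorname{int}Q$. By the first part there are homeomorphisms $\alpha,\beta$ supported in $Q$ with $\alpha(K)=K'$ and $\beta g=\alpha$ on $K$.

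For $|\tau|<1$, the homeomorphism
$$\sigma_\tau(x)=x+\tau\operatorname{dist}\big(x,K'\cup(\mathbb R^n\setminus Q)\big)e_2$$
fixes $K'$ and is supported in $Q$. The sets $\sigma_\tau(\Pi\setminus(K'\cup\partial Q))$ are pairwise disjoint, so one of them has null preimage under both $\alpha$ and $\beta$. Replace $\alpha,\beta$ by $\sigma_\tau^{-1}\alpha,\sigma_\tau^{-1}\beta$ for this $\tau$. The images $\mu,\nu$ of Lebesgue measure on $Q$ under $\alpha,\beta$ now vanish on $\Pi\cup\partial Q$.

Let $c:[0,1]\to\partial[-1,1]^2$ run once around the square, starting at $(1,0)$. The map $(\rho,t,w)\mapsto(\rho c(t),w)$ sends the box $[0,1]^2\times[-1,1]^{n-2}$ onto $Q$. It sends the boundary onto $\Pi\cup\partial Q$ and the interior homeomorphically onto the rest of $Q$.

Pull $\mu,\nu$ back to this box and apply the Oxtoby–Ulam theorem. The resulting homeomorphism descends to a homeomorphism $h$ of $Q$ that fixes $\Pi\cup\partial Q$ and carries $\mu$ to $\nu$. Then $\beta^{-1}h\alpha$ is as required. ∎

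**Proof of Theorem C.** Let $\mathcal K$ be the class of compact null sets with nowhere dense coordinate projections. Since $\aleph_1<\mathfrak b\le\mathfrak c$, some countable dense $C\subset\mathbb R$ contains no coordinate of a point of $D\cup E$. By Lemma 1, $D\cup E$ lies in a null $G_\delta$ subset of $(\mathbb R\setminus C)^n$, and so is covered by countably many members of $\mathcal K$. Corollary 3 gives movable covers.

Let $\mathcal S$ consist of the states with $f$ volume-preserving. For Forth, cover $K$ by the interiors of finitely many disjoint small boxes $Q_j$ missing $Z$. Let $g_j$ be an exact embedding of $K\cap Q_j$ onto a member of $\mathcal K$ inside $f(\operatorname{int}Q_j)\setminus T$.

The image of $f^{-1}g_j$ is tame and null. By Lemma 5, $f^{-1}g_j$ extends to a volume-preserving homeomorphism supported in $Q_j$. Let $\psi$ be the composite of these extensions and put $\tilde f=f\psi$. This satisfies Forth if the boxes are small enough. Apply Lemma 4. ∎

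## 4. Extension by the wave equation

We often use the fact that $|v-w|\le\delta|w|$, with $w\neq0$ and $\delta<1$, implies $\angle(v,w)\le\arcsin\delta$. Note also that $\operatorname{tw}(fg)\le\operatorname{tw}f+\operatorname{tw}g$ and $\operatorname{tw}f^{-1}=\operatorname{tw}f$.

Call a homeomorphism $f$ *regular off* a compact set $Z$ if $\mathcal H^1(Z)=\mathcal H^1(f(Z))=0$ and $f$ is a $C^1$ diffeomorphism with Jacobian $1$ on $\mathbb R^n\setminus Z$. Here $\mathcal H^1$ is one-dimensional Hausdorff measure. Such a map preserves volume. Put
$$\|A\|_*=\max(\|A\|,\|A^{-1}\|)\ge1,\qquad I_p(f,W)=\int_W\|Df\|_*^p .$$
Then $I_p(f^{-1},f(W))=I_p(f,W)$. If $I_p(f,W)<\infty$ for all bounded $W$, then $f,f^{-1}\in W^{1,p}_{\rm loc}$, because almost every line parallel to an axis misses $Z\cup f(Z)$.

**Lemma 6.** *For each $\theta>\pi/2$ there are constants $R$ and $\kappa_p$ $(1\le p<n)$ with the following property. Let $g:C\to C'$ be an increasing bijection between nonempty compact null subsets of $[-1,1]$. Then there is a homeomorphism $F$, regular off $Ce_1$ and equal to the identity outside $B_R$, such that*
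$$F(xe_1)=g(x)e_1\ \ (x\in C),\qquad\operatorname{tw}F\le\theta,\qquad I_p(F,B_R)\le\kappa_p .$$

*Proof.* We construct $F=(\mathrm{id}+\varphi)\circ(\mathrm{id}-\varphi)^{-1}$ for a divergence-free field $\varphi$. This is the Cayley transform familiar from Minty's theory of monotone maps [Min] and from Poincaré's generating functions. Use coordinates $(s,t,w)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$, omitting $w$ if $n=2$.

**Step 1: a convex set of matrices.** For $0<\varepsilon\le1/10$, let $\mathcal Q$ consist of the matrices
$$M=\begin{pmatrix}M'&U\\0&0\end{pmatrix},\qquad M'=\begin{pmatrix}a&b\\-c&-a\end{pmatrix},$$
with
$$|c|<(1+\varepsilon)(1-|a|),\qquad|b-c|<\varepsilon,\qquad\|U\|<\varepsilon.$$
This set is bounded, open and convex in the parameters $(a,b,c,U)$. For $M\in\mathcal Q$,
$$J:=\det(I\pm M)=1-a^2+bc\ \ge\ 1-a^2+c^2-\varepsilon|c|\ \ge\ \tfrac12(1-|a|)>0.\tag{1}$$
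We claim that
$$\angle\big((I-M)v,(I+M)v\big)\le\pi/2+O(\varepsilon)\qquad(v\ne0).\tag{2}$$
Write $v=(v',\omega)$ with $v'\in\mathbb R^2$, and put $z^\pm=(I\pm M')v'$. Replacing $M$ by $-M$ if necessary, assume $a\ge0$.

If $a\le1/2$, then $J\ge1/4$ and $\|M'\|\le1+2\varepsilon$, so $|v'|\le9|z^\pm|$. Hence
$$\langle z^-,z^+\rangle=|v'|^2-|M'v'|^2\ge-405\,\varepsilon|z^-||z^+|.$$

If $a>1/2$, then $\Delta=(1+a)^2-bc\ge1$. Write $z^-=(x,y)$ and $z^+=(X,Y)$. Eliminating $v'$ gives $\Delta x=JX-2by$ and $\Delta Y=Jy-2cX$. So
$$\Delta\langle z^-,z^+\rangle=J(X^2+y^2)-2(b+c)Xy\ge2(J-|b+c|)\,|Xy|.$$
Since $1-|c|\ge a-\varepsilon$, (1) gives $J-|b+c|\ge(1-|c|)^2-a^2-2\varepsilon\ge-4\varepsilon$. Thus $\langle z^-,z^+\rangle\ge-8\varepsilon|z^-||z^+|$.

In both cases, the angle between $(z^-,\omega)$ and $(z^+,\omega)$ is at most $\pi/2+O(\varepsilon)$. The vector $(I\pm M)v$ differs from $(z^\pm,\omega)$ by at most $\varepsilon|\omega|$. This proves (2). Fix $\varepsilon$ so that the bound in (2) is at most $\theta$.

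**Step 2: boundary data.** Extend $g$ to a homeomorphism of $\mathbb R$ that is the identity outside $(-2,2)$ and affine on each component of $(-2,2)\setminus C$. Define $\gamma$ and $S$ by
$$\gamma\Big(\frac{x+g(x)}2\Big)=\frac{g(x)-x}2,\qquad S=\Big\{\frac{x+g(x)}2:x\in C\Big\}.$$
Then $\gamma$ is $1$-Lipschitz, $|\gamma|\le1$, and $\gamma=0$ outside $[-2,2]$. Near each point outside $S$, its Lipschitz constant is less than $1$. The compact set $S$ is null, because the lengths of its complementary intervals in $(-2,2)$ add up to $4$. Put $\Sigma=Se_1$ and $\Omega=\mathbb R^n\setminus\Sigma$.

**Step 3: a damped wave.** Let
$$P(s,t)=\tfrac12\big(\gamma(s+t)+\gamma(s-t)\big),\qquad N(s,t)=\tfrac12\big(\gamma(s+t)-\gamma(s-t)\big).$$
Almost everywhere, $P_s=N_t$, $P_t=N_s$ and $|P_s|+|P_t|\le1$. For each $s$, the integrals of $|P|$, $|P_s|$ and $|P_t|$ over $t\in\mathbb R$ are at most $4$.

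Fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. For small $\eta>0$ put
$$\chi(t,w)=\big(1-\eta|(t,w)|\big)_+,\qquad H(s,t,w)=\zeta(\eta t)\int_0^t\chi(\tau,w)P(s,\tau)\,d\tau .$$
The support of $H$ lies in a ball depending only on $\eta$. The $s$-derivative of the integral is
$$\int_0^t\chi P_s\,d\tau=\chi N-\int_0^t\chi_\tau N\,d\tau .$$
The left side is Lipschitz in $(t,w)$ and the right side is Lipschitz in $s$. The $w$-derivative $\int_0^t\chi_wP\,d\tau$ is continuous by dominated convergence. So $H$ is $C^1$, and the field $\varphi_0=(H_t,-H_s,0)$ is Lipschitz. On the axis, $\varphi_0(se_1)=\gamma(s)e_1$.

The matrix $D\varphi_0$ has the form in Step 1, with $a=H_{st}$, $b=H_{tt}$ and $c=H_{ss}$. Almost everywhere on $|t|<1/\eta$,
$$a=\chi P_s,\qquad b=\chi P_t+\chi_tP,\qquad c=\chi P_t-\int_0^t\chi_\tau P_\tau\,d\tau,\qquad U=O(\eta).$$
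The last integral is at most $\min(4\eta,1-\chi)$ in absolute value. On $|t|>1/\eta$ the integral defining $H$ is locally independent of $t$, and $a,b,c,U$ are all $O(\eta)$.

Put $\mu=\frac14\min(1,\eta|(t,w)|)$. If $\eta$ is small enough, depending only on $\varepsilon$ and $n$, then almost everywhere
$$|a|+|c|\le1,\qquad|a|\le1-2\mu,\qquad|b-c|\le\varepsilon/2,\qquad\|U\|\le\varepsilon/2.\tag{3}$$

**Step 4: smoothing off $\Sigma$.** For $q\in\Omega$ let $\mathcal Q_q=\{M\in\mathcal Q:|a|<1-\mu(q)\}$. Every point of $\Omega$ has a compact neighborhood on which $D\varphi_0$ lies almost everywhere in one compact convex set, and this set is contained in $\mathcal Q_q$ for all $q$ in the neighborhood. Off the axis this follows from (3). On the axis it follows from (3) and the local Lipschitz bound on $\gamma$ in Step 2.

Take a locally finite smooth partition of unity $(\rho_i)$ on $\Omega$, subordinate to the interiors of such neighborhoods, with compact supports of diameter at most $1$. Let $H_i$ be a mollification of $H$ at a small radius $r_i\le1$. On $\Omega$ put
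$$\tilde H=\sum_i\rho_iH_i,\qquad\varphi=(\tilde H_t,-\tilde H_s,0).$$

Then $D\varphi$ is a convex combination of mollifications of $D\varphi_0$, plus an error. The convex combination lies in $\mathcal Q_q$, and its distance from the boundary has a local positive lower bound independent of the small radii. Since $\sum\rho_i=1$, the error is a locally finite sum of derivatives of the $\rho_i$ multiplied by $H_i-H$ or by its first derivatives.

As $H$ is $C^1$, we can therefore choose the $r_i$ so that
$$D\varphi(q)\in\mathcal Q_q,\qquad|\varphi(q)-\varphi_0(q)|\le\operatorname{dist}(q,\Sigma)\qquad(q\in\Omega).$$
Set $\varphi=\varphi_0$ on $\Sigma$. Then $\varphi$ is continuous and vanishes outside a ball $B_R$ independent of $g$. It is Lipschitz, because $D\varphi$ is bounded and the segments missing $\Sigma$ are dense among all segments.

**Step 5: the map $F$.** Every segment meets $\Sigma$ in a set of length zero. Averaging $D\varphi$ along a segment gives
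$$\varphi(q)-\varphi(q')=M(q-q')\quad\text{for some }M\in\mathcal Q.$$
By (1), the maps $\mathrm{id}\pm\varphi$ are injective. They are the identity outside $B_R$, so they are homeomorphisms by invariance of domain.

Let $F=(\mathrm{id}+\varphi)\circ(\mathrm{id}-\varphi)^{-1}$. By (2), $\operatorname{tw}F\le\theta$. If $x\in C$ and $s=(x+g(x))/2$, then $s-\gamma(s)=x$ and $s+\gamma(s)=g(x)$. So $F(xe_1)=g(x)e_1$.

The maps $\mathrm{id}\pm\varphi$ have the same Jacobian $J>0$ on $\Omega$, so $F$ is regular off $Ce_1$. By Cramer's rule, $\|DF\|_*=O(1/J)$ at corresponding points, and $J\ge\mu/2$ by (1). Changing variables,
$$I_p(F,B_R)\le O(1)\int_{B_R}J^{1-p}\le O(1)\int_{B_R}\mu^{1-p}.$$
The last integral does not depend on $g$. It is finite for $p<n$, because $(t,w)$ ranges over $\mathbb R^{n-1}$. ∎

## 5. Local moves

We now adapt Lemma 6 to curved arcs in different directions. The next three lemmas are volume-preserving counterparts of ideas in [Ku1, Section 4].

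**Lemma 7.** *Let $\varepsilon$ be small, and let $\xi$ be a vector field of one of these forms:*

* *$\xi(x)=Yx$, with $\operatorname{tr}Y=0$ and $\|Y\|\le\varepsilon$;*
* *$\xi(x)=\beta(x_1)$, with $\beta:\mathbb R\to e_1^\perp$ of class $C^1$ and $|\beta(0)|,|\beta'|\le\varepsilon$.*

*Then there is a volume-preserving $C^1$ diffeomorphism $V$, supported in $B_2$, with $\|DV-I\|=O(\varepsilon)$, that agrees on $B_{1/2}$ with the time-one map of $\xi$. In particular $\operatorname{tw}V=O(\varepsilon)$.*

*Proof.* We have $\xi_i=\sum_j\partial_j\Theta_{ij}$ for an antisymmetric $\Theta$ of $C^2$ norm $O(\varepsilon)$ on $B_2$. In the first case take $\Theta_{ij}=((Yx)_ix_j-(Yx)_jx_i)/n$. In the second take $\Theta_{j1}=-\Theta_{1j}=\int_0^{x_1}\beta_j$ for $j\ge2$, with all other entries zero.

Fix a smooth cutoff $\rho$ equal to $1$ on $B_1$ and supported in $B_2$. The field with components $\sum_j\partial_j(\rho\Theta_{ij})$ is divergence-free and has $C^1$ norm $O(\varepsilon)$. Let $V$ be its time-one map. ∎

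**Lemma 8.** *Let $\Lambda>4$ and $0\le\delta<1$. Let finitely many points $x_i$ be more than $(\Lambda+2)\rho$ apart, and let $\psi$ be the composite of homeomorphisms $\psi_i$ supported in $B(x_i,\rho)$. Let $f$ be a homeomorphism that is $C^1$ on each $B(x_i,(\Lambda+1)\rho)$ and satisfies $\|Df\,A_i^{-1}-I\|\le\delta$ there, for invertible matrices $A_i$. Then*
$$\operatorname{tw}(f\psi)\le\max\Big\{\operatorname{tw}f+\arcsin\frac4\Lambda,\ \ \max_i\operatorname{tw}(A_i\psi_i)+\arcsin\delta\Big\}.$$

*Proof.* If $|x-y|\ge\Lambda\rho$, then $\psi x-\psi y$ differs from $x-y$ by at most $4\rho$, so the first bound applies. It also applies if $\psi$ fixes both points.

Otherwise $x$ and $y$ lie in one ball $B(x_i,(\Lambda+1)\rho)$. This ball is preserved by $\psi$, and $\psi=\psi_i$ on it. For $q,q'$ in this ball,
$$|f(q)-f(q')-A_i(q-q')|\le\delta|A_i(q-q')|.$$
Taking $q=\psi x$ and $q'=\psi y$ gives the second bound. ∎

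We record a consequence.

> **Insertion.** Suppose $G_1$ equals a linear map $A$ near $0$, $G_0$ equals $A$ outside $B_\rho$, and both have twist $<\theta$. Replace $G_1$ by $x\mapsto\lambda G_1(x/\lambda)$, where $\lambda$ is large, depending only on $G_1,\rho,\theta$. Then $G_1A^{-1}G_0$ has twist $<\theta$. It equals $G_0$ on $B_\rho$ and $G_1$ outside $B_\rho$.

This is Lemma 8 with one ball, $\psi=A^{-1}G_0$ and $\delta=0$.

For $0<\theta<\pi$ let $\mathcal N_\theta=\{A\in \mathrm{SL}_n(\mathbb R):\operatorname{tw}A<\theta\}$.

**Lemma 9.** *For $A,A'\in\mathcal N_\theta$ there is a volume-preserving $C^1$ diffeomorphism of twist $<\theta$ that equals $A$ outside a bounded set and $A'$ near $0$.*

*Proof.* The asserted relation between $A$ and $A'$ is transitive, by insertion. If $A'$ is close to $A$, write $A'=e^YA$ with $Y$ small and traceless. Composing $A$ with the map from Lemma 7 for $Y$, or $A'$ with the map for $-Y$, shows that the relation holds in both directions.

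It remains to see that $\mathcal N_\theta$ is connected. For $0\le t\le1$, the matrix $(1-t)A+tI$ is invertible and has twist at most $\operatorname{tw}A$. Normalizing its determinant gives a path in $\mathcal N_\theta$ from $A$ to $I$. ∎

The last argument also answers [Ku1, Question 4.9] affirmatively.

Call an oriented $C^1$ arc *$(u,\varepsilon)$-flat* if all its unit tangents are within $\varepsilon$ of the unit vector $u$.

**Lemma 10.** *Let $\pi/2<\theta_0<\pi$ and $A\in\mathcal N_{\theta_0}$, and let $u,v$ be unit vectors with $\langle u,v\rangle>0$. There are constants $R$ and $\kappa_p$ $(1\le p<n)$ such that the following holds for all $\varepsilon$ below a threshold depending only on $n$.*

*Let $K,L\subset B_\varepsilon$ be nonempty compact $\mathcal H^1$-null subsets of a $(u,\varepsilon)$-flat arc and a $(v,\varepsilon)$-flat arc, respectively. Every order-preserving bijection $g:K\to L$ extends to a homeomorphism $\Psi$, regular off $K$ and equal to $A$ outside $B_R$, with*
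$$\operatorname{tw}\Psi\le\theta_0+O(\varepsilon),\qquad I_p(\Psi,B_R)\le\kappa_p.$$

*Proof.* The first arc lies in a graph $\{su+\beta(s)\}$, where $\beta:\mathbb R\to u^\perp$ is $C^1$ and $|\beta(0)|,|\beta'|\le2\varepsilon$. The second arc is similar. Lemma 7 gives maps $V_1,V_2$ of twist $O(\varepsilon)$ with $K=V_1(Cu)$ and $L=V_2(C'v)$, where $C,C'\subset[-\varepsilon,\varepsilon]$ are compact and null. The map $g$ induces an increasing bijection $g_0:C\to C'$.

Put $\alpha=\langle u,v\rangle\in(0,1]$. Choose $S\in \mathrm{SL}_n(\mathbb R)$ whose first row is $v$ and whose other rows form a basis of $u^\perp$. Then $Su=\alpha e_1$ and $S^Te_1=v$.

Apply Lemma 6 to the map $\alpha s\mapsto g_0(s)$, and put $G_0=S^TFS$. Then $G_0(su)=g_0(s)v$ for $s\in C$. Also $G_0=S^TS$ outside a ball $B_\rho$, with $\rho\ge1$ independent of $g$. We have
$$\langle x-y,\ G_0x-G_0y\rangle=\langle Sx-Sy,\ F(Sx)-F(Sy)\rangle .$$
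Hence $\operatorname{tw}G_0<\theta_0$, provided the twist bound used in Lemma 6 is close enough to $\pi/2$, depending only on $S$ and $\theta_0$.

The matrix $S^TS$ is positive definite, so it lies in $\mathcal N_{\theta_0}$. Insert $G_0$ into the map given by Lemma 9 for $A$ and $A'=S^TS$, and call the result $G$. Put $\Psi=V_2GV_1^{-1}$.

This map extends $g$ and has twist at most $\theta_0+O(\varepsilon)$. It equals $A$ outside a ball independent of $g$. Every factor of $\Psi$ other than $F$ preserves volume and has $\|D(\cdot)\|_*$ bounded independently of $g$. So the bound on $I_p$ follows from Lemma 6. ∎

## 6. Proof of Theorem A

Call a compact set *lacunary* if for every $\lambda>1$ there are arbitrarily small $\rho>0$ such that no distance between two of its points lies in $(\rho,\lambda\rho)$. Such a set is totally disconnected. For these $\rho$, a maximal subset with mutual distances $>\rho$ shows that

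$$\text{the set is covered by finitely many balls }B(x_i,\rho)\text{ centered in it, with }|x_i-x_j|\ge\lambda\rho\text{ for }i\neq j.\tag{4}$$

Call a set *thin* if it is a lacunary compact subset of a $C^1$ arc. If the arc has length $\ell$, the diameters of the balls in (4) sum to at most $2\rho+2\ell/\lambda$. So thin sets are $\mathcal H^1$-null.

The next lemma is our only use of OCA.

**Lemma 11.** *Under BA and OCA, every $X\subset\mathbb R^n$ of size $\aleph_1$ is covered by countably many thin sets.*

*Proof.* Put $a_k=2^{-k^2}$. The two open conditions
$$|x-y|\notin\bigcup_k[a_{4k+1},a_{4k}],\qquad|x-y|\notin\bigcup_k[a_{4k+3},a_{4k+2}]$$
cover $[X]^2$. The closure of a bounded set whose pairs all satisfy the same one of these conditions is lacunary. By OCA we may therefore assume that $X$ lies in one lacunary compact set $K^*$.

For each $j\ge2$, cover projective space by finitely many open sets of diameter $<1/j$, and color pairs by the direction of their secant line. By OCA, $X$ is covered by compact sets $F_{j,i}\subset K^*$ ($i\in\omega$), in each of which any two secant lines make an angle at most $1/j$. Since $K^*$ is zero-dimensional, we may refine these sets to be pairwise disjoint for each $j$.

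By Lemma 1(a), $X$ is covered by countably many compact sets $K$, each lying in a single $F_{2,i}$ and, for each $j$, in finitely many $F_{j,i}$. Such a $K$ is the graph of a Lipschitz function $\beta$ over a compact subset $C$ of a line.

For every $j$, each point of $K$ has a neighborhood in $K$ contained in one $F_{j,i}$. So at every accumulation point $s_0$ of $C$, the quotient $(\beta(s)-\beta(t))/(s-t)$ has a limit $d(s_0)$ as distinct $s,t\in C$ tend to $s_0$. The function $d$ is continuous, and we extend it continuously to $C$. By compactness,
$$\beta(t)-\beta(s)-d(s)(t-s)=o(|t-s|)$$
uniformly on $C$. Whitney's extension theorem now extends $\beta$ to a $C^1$ function. Thus $K$ is thin. ∎

We may assume $\theta<\pi$. Let $\mathcal K$ be the class of thin sets. By Lemma 11 and Corollary 3, we may use monotonically movable covers. Let $\mathcal S$ consist of the states $(f,Z)$ such that

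* $f$ is regular off $Z$;
* $\operatorname{tw}f<\theta$;
* $I_p(f,W)<\infty$ for all bounded $W$ and all $p<n$.

We verify Forth with the following addition, for any prescribed $p_0\in[1,n)$:
$$\tilde f=f\text{ outside a compact set }W\text{ with }I_{p_0}(\tilde f,W)<\eta.\tag{5}$$

**Constants.** Choose $\theta_0$ with $\max(\operatorname{tw}f,\pi/2)<\theta_0<\theta$. Choose $\varepsilon$ so small that Lemma 10 applies and its twist bound plus $\arcsin\varepsilon$ is less than $\theta$. This choice does not depend on $A,u,v$. Choose $\Lambda>4$ with $\operatorname{tw}f+\arcsin(4/\Lambda)<\theta$.

The compact set $Df(K)$ lies in $\mathcal N_{\theta_0}$. Choose a finite set $\mathcal A\subset Df(K)$ and $\rho_0>0$ such that for each $x\in K$, the ball $B(x,\rho_0)$ misses $Z$ and some $A\in\mathcal A$ satisfies $\|Df\,A^{-1}-I\|\le\varepsilon$ on it.

Choose a finite set $\mathcal P$ of pairs of unit vectors with positive inner product, such that every pair of unit vectors with nonnegative inner product is within $\varepsilon/2$, in each entry, of a member of $\mathcal P$.

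Let $R\geq1$ and $\kappa_p$ serve in Lemma 10 for all of $\mathcal A\times\mathcal P$. Enlarge them so that $A^{-1}B_\varepsilon\subset B_R$ for every $A\in\mathcal A$.

**Pieces.** By (4), for arbitrarily small $r$ there are finitely many points $x_i\in K$, more than $(\Lambda+2)Rr$ apart, such that the sets $K^i=K\cap B(x_i,\varepsilon r)$ cover $K$.

Let $u_i$ be the unit tangent at $x_i$ of the oriented arc containing $K$. Take $r$ so small that $(\Lambda+1)Rr<\rho_0$ and each $K^i$ lies on a $(u_i,\varepsilon/2)$-flat subarc. Let $A_i\in\mathcal A$ be the matrix associated with $x_i$, and define
$$\sigma_i(x)=\frac{x-x_i}r,\qquad\tau_i(y)=\frac{A_i(f^{-1}(y)-x_i)}r .$$

**Targets.** The map $\tau_i$ is a $C^1$ diffeomorphism on the nonempty open set $\tau_i^{-1}(\operatorname{int}B_\varepsilon)\setminus T$. Apply monotone movability to a sufficiently small ball in this set, with sufficiently small $\delta$. We obtain an arc $\Gamma_i$ such that $\tau_i(\Gamma_i)$ is $(v_i,\varepsilon/2)$-flat for some unit vector $v_i$.

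Reverse the orientation of $\Gamma_i$ if necessary, so that $\langle u_i,v_i\rangle\ge0$. Let $g_i$ be an exact order-preserving embedding of $K^i$ onto a thin subset of $\Gamma_i$.

Apply Lemma 10, with $A_i$ and a member of $\mathcal P$ close to $(u_i,v_i)$, to extend $\tau_ig_i\sigma_i^{-1}$ to a map $\Psi_i$. The homeomorphism
$$\psi_i(x)=x_i+rA_i^{-1}\Psi_i(\sigma_i(x))$$
is supported in $B(x_i,Rr)$, and $f\psi_i=g_i$ on $K^i$. Let $\psi$ be the composite of the $\psi_i$. Put $\tilde f=f\psi$ and $W=\bigcup_iB(x_i,Rr)$.

**Verification.** The map $\tilde f$ agrees with $f$ outside $W$, and hence on $Z$. It is exact on $Z\cup K$ and regular off $Z\cup K$, and $\tilde f(K)\cap T=\emptyset$. Since $\operatorname{tw}(A_i\psi_i)=\operatorname{tw}\Psi_i$, Lemma 8 gives $\operatorname{tw}\tilde f<\theta$.

The function $\|Df\|_*$ is bounded on the closed $\rho_0$-neighborhood of $K$. So the chain rule and scaling give
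$$I_p(\tilde f,W)\le\kappa_p'\,|W|\qquad(1\le p<n),$$
with $\kappa'_p$ independent of $r$. Since $K$ is compact and null, $|W|\to0$ as $r\to0$. The uniform distances between $\tilde f$ and $f$, and between their inverses, also tend to $0$. This proves Forth together with (5).

**The limit.** Apply Lemma 4, using (5) at step $m\geq1$ with $p_0=n-1/m$ and $\eta=2^{-m}$. The limit $f$ maps $D$ onto $E$. Passing to the limit in the angles gives $\operatorname{tw}f\le\theta$. Passing to the limit in $\int h\circ f_m=\int h$, for continuous compactly supported $h$, shows that $f$ preserves volume.

Fix $1<p<n$ and a ball $B$. Since $\|\cdot\|_*\ge1$, for all large $m$ the $m$-th step increases each of $I_p(f_m,B)$ and $I_p(f_m^{-1},B)$ by at most $2^{-m}$. So $(f_m)$ and $(f_m^{-1})$ are bounded in $W^{1,p}(B)$. By weak compactness, $f,f^{-1}\in W^{1,p}(B)$. The case $p=1$ follows. ∎

## 7. Sharpness

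The next result is a theorem of ZFC. It adapts the alternating-scales idea behind the Lipschitz counterexamples of [ARS] and [Ku2].

**Proposition 12.** *Let $n\ge1$, and let $\omega$ be a positive nondecreasing function with $\omega(0+)=0$. There are $\aleph_1$-dense $D,E\subset\mathbb R^n$ for which no homeomorphism $f$ with $f(D)=E$ has both $f$ and $f^{-1}$ admitting a constant multiple of $\omega$ as a modulus of continuity on each bounded set.*

*Consequently, Theorem A fails for $p=n$.*

*Proof.* Choose $r_k>0$ with $r_{k+1}\le r_k/4$ and $\omega(2r_{k+1})\le r_k/(k+1)$. For $i=0,1$, let $X_i$ be a set of $\aleph_1$ numbers of the form $\sum_{k\equiv i\ (2)}\epsilon_kr_k$, with $\epsilon_k\in\{0,1\}$. Every nonzero distance in $X_i$ lies in $[r_k/2,2r_k]$ for some $k\equiv i\pmod 2$. Put
$$D=X_0e_1+\mathbb Q^n,\qquad E=X_1e_1+\mathbb Q^n.$$

Suppose $f$ is as in the statement. It maps an uncountable subset of one translate of $X_0e_1$ into one translate of $X_1e_1$. So a fixed bounded set contains pairs $x,y$ with
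$$|x-y|\in[r_k/2,2r_k],\qquad|f(x)-f(y)|\in[r_l/2,2r_l],$$
where $k\ne l$ and $j=\min(k,l)$ is arbitrarily large. The modulus of $f$ or of $f^{-1}$ gives
$$r_j/2\le C\omega(2r_{j+1})\le Cr_j/(j+1),$$
which is false for large $j$.

Finally, let $n\ge2$ and let $f\in W^{1,n}_{\rm loc}$ be a homeomorphism. We recall the classical oscillation estimate. By Morrey's inequality on spheres, for almost every $\rho>r$,
$$(\operatorname{diam}fB(x,r))^n\le(\operatorname{diam}f\partial B(x,\rho))^n\le O(\rho)\int_{\partial B(x,\rho)}\|Df\|^n .$$
Integrating against $d\rho/\rho$ over $(r,1)$ shows that $f$ locally has modulus $C(\log(1/r))^{-1/n}$ for small $r$. Apply the first part with this modulus. ∎

The same proposition shows that in Theorem B one cannot require $f,f^{-1}\in W^{1,p}_{\rm loc}$ for any $p>1$, since such maps are locally Hölder continuous.
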